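# What a function determines about its operator models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much of a minimal self-adjoint realization on a Krein space is determined by the realized function $f$, which may be any symmetric meromorphic function on $\mathbb C\setminus\mathbb R$. We show that the realization is unique up to isomorphism if and only if $f$ is a difference of two generalized Nevanlinna functions without common singularities. We also find all sets that occur as spectra of minimal realizations of $f$. In particular, $f$ determines the spectrum if and only if it is definitizable. Finally, we construct one self-adjoint operator with real spectrum that is a minimal model for every non-definitizable function of bounded type without non-real poles.

## 1 Introduction

A Herglotz–Nevanlinna function is represented by a self-adjoint relation in a Hilbert space. If the representation is minimal, the relation is unique up to unitary equivalence, and its spectrum is the set of singularities of the function. Krein and Langer [16] extended both statements to generalized Nevanlinna functions and Pontryagin spaces. Models on Krein spaces were later found for definitizable functions by Jonas [14] and for all functions of bounded type by Emmel [8]. Such models are meant to translate between function theory and operator theory. In this article we determine exactly how far the two classical statements extend.

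Write $g^\#(\zeta)=\overline{g(\bar\zeta)}$, and call $g$ *symmetric* if $g^\#=g$. Let $\mathcal M_{sym}$ be the class of symmetric meromorphic functions on $\mathbb C\setminus\mathbb R$. For $f\in\mathcal M_{sym}$, let $\sigma(f)$ be the set of points of the sphere $\hat{\mathbb C}$ near which $f$ does not agree with a holomorphic function. A *realization* $(\mathcal K,A,v)$ of $f$ consists of a self-adjoint relation $A$ in a Krein space $\mathcal K$ and a vector $v$ such that, for a base point $\zeta_0\in\varrho(A)$,

$$
f(\zeta)=\overline{f(\zeta_0)}+(\zeta-\overline{\zeta_0})[\gamma(\zeta),v],\qquad \gamma(\zeta)=\big(I+(\zeta-\zeta_0)(A-\zeta)^{-1}\big)v, \tag{1.1}
$$

wherever both sides are defined. It is *minimal*, or a *model*, if the vectors $\gamma(\zeta)$, $\zeta\in\varrho(A)$, span a dense subspace. Spectra are taken in $\hat{\mathbb C}$. Our first result settles the uniqueness problem.

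**Theorem 1.1.** *All models of $f\in\mathcal M_{sym}$ are isomorphic if and only if*

$$
f=f_+-f_-,\quad f_\pm\text{ generalized Nevanlinna functions},\quad \sigma(f_+)\cap\sigma(f_-)=\emptyset. \tag{1.2}
$$

*Otherwise $f$ has continuum many pairwise non-isomorphic models with spectrum $\sigma(f)$.*

The function $f$ is *definitizable* if $pf-q$ is rational for some symmetric rational $p\neq0$ and some Herglotz–Nevanlinna function $q$. It is *definitizable at* $\lambda\in\hat{\mathbb R}=\mathbb R\cup\{\infty\}$ if $pf-q$ is meromorphic near $\lambda$ for some such $p$ and $q$. The points of $\hat{\mathbb R}$ where this fails form a closed set $\sigma_{nd}(f)\subset\sigma(f)$. Our second result lists all possible spectra.

**Theorem 1.2.** *Let $f\in\mathcal M_{sym}$, and let $\Sigma\subsetneq\hat{\mathbb C}$ be closed and symmetric with respect to $\mathbb R$. Then $f$ has a model with spectrum $\Sigma$ if and only if $\sigma(f)\subset\Sigma$ and every connected component of $\Sigma$ either lies in $\sigma(f)$ or meets $\sigma_{nd}(f)$.*

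*In particular, all models of $f$ have the same spectrum if and only if $f$ is definitizable.*

One might hope to recover information about $f$ by prescribing the spectrum as well. Our third result shows that this fails.

**Theorem 1.3.** *Let $M\colon\mathbb C^+\to[1,\infty)$ be continuous. There is a self-adjoint operator $A$ in a separable Krein space $\mathcal K$, with $\sigma(A)=\hat{\mathbb R}$, that has the following property. Let $f$ be symmetric and holomorphic on $\mathbb C\setminus\mathbb R$, with $f/M$ bounded on $\mathbb C^+$. Then $f$ has a model of the form $(\mathcal K,A,v)$ if and only if $f$ is not definitizable.*

A single $M$ covers all functions of bounded type without non-real poles (Section 6.3).

Let us compare these results with earlier work. Two models of one function are linked by a densely defined isometry, and an example of Jonas shows that it can be unbounded; see [14, Section 2] and the discussion in [8]. Uniqueness of the Krein space attached to a Hermitian kernel is characterized by a spectral gap [10, Section 7], but that criterion does not require an operator to act on the space. In systems theory the identity $\sigma(A)=\sigma(f)$ is called spectral minimality. It is known to fail in general [2] and to hold under definitizability assumptions [11]. The sufficiency of (1.2) and the spectral minimality of models of definitizable functions belong to the existing theory [14, 16], and we include short proofs for completeness. To our knowledge, the two converses, the description of all spectra and Theorem 1.3 are new.

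We now describe the method. To $f$ we attach a functional $\ell$ on an algebra of test functions, so that models are completions of this algebra with the inner product $\ell(h^\#g)$. We then consider all limits of $y_n^\#y_n\ell$ along sequences with $y_n\ell\to0$. These limits form a closed convex cone which depends on $f$ alone. The main step is to show that a test function which is non-negative on the cone forces $f$ to be definitizable. For all other functions the Hahn–Banach theorem makes the cone very large. This supplies vectors whose norms can be made small in a suitable completion.

Minimality is the source of the difficulty, since without it one could enlarge spectra by taking orthogonal sums. Non-minimal, non-self-adjoint realizations of arbitrary holomorphic functions come from linearization theory [17], and Hansmann [13] obtains a common one for finitely many functions. The case $\Sigma=\sigma(f)$ of Theorem 1.2 contains the existence theorem of [8], although not the explicit structure of the model constructed there.

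Section 2 collects preliminaries. In Section 3 we deduce Theorems 1.1 and 1.2 from two statements about the cone, which are proved in Section 4. Section 5 contains the proof of Theorem 1.3, and Section 6 gives examples.

Several of our tools have well-known origins. The passage from a Hilbert majorant to a Krein space follows Dijksma, Langer and de Snoo [5, 6]. The cone is an analogue of the essential numerical range [9], and the successive approximation in Section 5 is in the spirit of S. Brown's technique [3].

## 2 Preliminaries

### 2.1 Krein spaces and operator models

Norms on Krein spaces always come from fundamental decompositions, so that $|[x,y]|\le\|x\|\|y\|$. We refer to [7] for self-adjoint relations. By convention, $\infty\in\varrho(A)$ if and only if $A$ is a bounded operator. The Riesz–Dunford calculus $g\mapsto g(A)$ is defined for $g$ holomorphic near $\sigma(A)$ and satisfies $g(A)^+=g^\#(A)$.

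Since $\sigma(f)$ is nowhere dense, (1.1) gives $\sigma(f)\subset\sigma(A)$ for every realization. Replacing $v$ by $\gamma(w)$ moves the base point to $w$, and we always take it non-real. Two models are *isomorphic* if a bounded unitary operator intertwines their relations and their functions $\gamma$. If $\sigma(f)=\emptyset$, then $f$ is a real constant and its only model is the zero space.

The following lemma goes back to [6].

**Lemma 2.1.** *Let $G$ be a bounded self-adjoint operator on a Hilbert space $\mathcal E$. Let $\mathcal K_G$ be the Krein space obtained by completing $\mathcal E/\ker G$, with inner product $\langle Gx,y\rangle$, in the norm $\||G|^{1/2}x\|$. Bounded operators $T,S$ on $\mathcal E$ with $GT=S^*G$ induce mutually adjoint operators on $\mathcal K_G$ of norm at most $\max(\|T\|,\|S\|)$.*

*Proof.* We may assume that $T$ and $S$ are contractions. Then $T^*G^2T=GSS^*G\le G^2$. Hansen's inequality [12] and the operator monotonicity of the square root give $T^*|G|T\le(T^*G^2T)^{1/2}\le|G|$. The same argument applies to $S$. ∎

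### 2.2 Definitizable functions

A function $f\in\mathcal M_{sym}$ is a *generalized Nevanlinna function* if the kernel

$$
N_f(\zeta,w)=\frac{f(\zeta)-\overline{f(w)}}{\zeta-\bar w}
$$

has finitely many negative squares. It suffices to check this on any non-empty open set [16], [1, Section 1.1]. Such a function equals $s^\#sq$, with $s\ne0$ rational and $q$ a Herglotz–Nevanlinna function [4]. Hence it is definitizable.

For a finite real measure $\mu$ on $\hat{\mathbb R}$ put

$$
q_\mu(\zeta)=\int\frac{1+t\zeta}{t-\zeta}\,d\mu(t).
$$

Up to real constants, the Herglotz–Nevanlinna functions are the $q_\mu$ with $\mu\ge0$. By Stieltjes inversion, $\sigma(q_\mu)=\operatorname{supp}\mu$. If $h$ is symmetric and holomorphic near a closed arc $I$, then

$$
hq_\mu-q_{h1_I\mu}\ \text{ is holomorphic near the interior of }I. \tag{2.1}
$$

**Lemma 2.2.** *If $\sigma_{nd}(f)=\emptyset$, then $f$ is definitizable.*

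*Proof.* Cover $\hat{\mathbb R}$ by finitely many open arcs $I_i$ such that $p_if-q_{\mu_i}$ is meromorphic near $\overline{I_i}$, where $p_i\neq0$ is symmetric and rational and $\mu_i\ge0$. Let the finite set $Z\subset\hat{\mathbb R}$ contain the endpoints of the arcs, the zeros and poles of the $p_i$ in $\hat{\mathbb R}$, and the poles of $p_if-q_{\mu_i}$ in $\overline{I_i}$. By (2.1), the measures $\mu_i/p_i$ on $I_i\setminus Z$ agree on overlaps. They define a measure $\nu$ which has constant sign on each component of $\hat{\mathbb R}\setminus Z$.

Choose a symmetric rational $p\neq0$ without poles on $\hat{\mathbb R}$ such that $p\nu\ge0$ and all $p/p_i$ vanish on $Z$. Then $p\nu$ is a finite positive measure which equals $(p/p_i)\mu_i$ on $I_i$. By (2.1), $pf-q_{p\nu}$ is meromorphic on $\hat{\mathbb C}$, hence rational. ∎

### 2.3 The functional associated with a function

Let $\Sigma\subsetneq\hat{\mathbb C}$ be non-empty, closed and symmetric, and fix a non-real point $\zeta_0\notin\Sigma$. Let $\mathcal O(\Sigma)$ be the algebra of germs of holomorphic functions on $\Sigma$, and let $\mathcal R$ be the algebra of rational functions without poles on $\Sigma$. For $\lambda\in\Sigma$, the symmetric function

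$$
s_\lambda(t)=\frac{(t-\lambda)(t-\bar\lambda)}{(t-\zeta_0)(t-\overline{\zeta_0})}\in\mathcal R
$$

vanishes only at $\lambda$ and $\bar\lambda$. For $\lambda=\infty$ we replace the numerator by $1$.

For a functional $m$ we write $(km)(g)=m(kg)$. We call $m$ *Hermitian* if $m(g^\#)=\overline{m(g)}$. Its *negative squares* are then those of the form $m(h^\#g)$ on $\mathcal R$.

For $f\in\mathcal M_{sym}$ with $\sigma(f)\subset\Sigma$, define

$$
\ell_f(g)=-\frac1{2\pi\mathrm i}\int_{\partial U}\frac{g(t)f(t)}{(t-\zeta_0)(t-\overline{\zeta_0})}\,dt,\qquad g\in\mathcal O(\Sigma),
$$

where $U$ is a small, smoothly bounded neighbourhood of $\Sigma$, or of $\sigma(f)$. The functions $e_\zeta(t)=(t-\zeta_0)/(t-\zeta)$, $\zeta\in\mathbb C\setminus\Sigma$, span a dense subspace of $\mathcal O(\Sigma)$ by Cauchy's formula. The residue theorem gives

$$
\ell_f(e_w^\#e_\zeta)=N_f(\zeta,w),\qquad \ell_{q_\mu}(g)=\int g(t)\frac{1+t^2}{|t-\zeta_0|^2}\,d\mu(t). \tag{2.2}
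$$

In particular $\ell_f$ is Hermitian. If $\sigma(A)\subset\Sigma$, then $\gamma(\zeta)=e_\zeta(A)v$. Since $e_{\zeta_0}=1$, formula (1.1) holds outside $\Sigma$ if and only if

$$
[g(A)v,v]=\ell_f(g)\qquad\text{for all }g\in\mathcal O(\Sigma). \tag{2.3}
$$

If $\sigma(A)=\Sigma$, minimality means that the vectors $g(A)v$ are dense.

Let $\Sigma_1$ be a symmetric, relatively open and closed subset of $\Sigma$. Cauchy's formula yields $f=f_1+f_2$ in $\mathcal M_{sym}$ with $\sigma(f_1)=\sigma(f)\cap\Sigma_1$ and $\sigma(f_2)=\sigma(f)\setminus\Sigma_1$. We call $f_1$ the *part of $f$ on $\Sigma_1$*. It satisfies

$$
\ell_{f_1}=1_{\Sigma_1}\ell_f,\qquad\sigma_{nd}(f_1)=\sigma_{nd}(f)\cap\Sigma_1.
$$

**Lemma 2.3.** *Let $f\in\mathcal M_{sym}$ and $\sigma(f)\subset\Sigma$.*

*(a) $\ell_f$ has finitely many negative squares if and only if $f$ is a generalized Nevanlinna function.*

*(b) If $p\ell_f$ has finitely many negative squares for a symmetric $p\in\mathcal R\setminus\{0\}$, then $f$ is definitizable.*

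*(c) If $f$ is definitizable, there are a symmetric $p\in\mathcal R\setminus\{0\}$ and a finite positive measure $\mu$ on $\sigma(f)\cap\hat{\mathbb R}$ such that $\ell_f(pg)=\int g\,d\mu$ for all $g$, and $\sigma(f)\setminus\operatorname{supp}\mu$ is finite.*

*Proof.* Part (a) follows from (2.2) and density.

For (b), let $r$ be the sum of the principal parts of $pf$ at the poles of $p$. Then $p\ell_f=\ell_{pf-r}$, so $pf-r$ is a generalized Nevanlinna function. It is therefore definitizable, and so is $f$.

For (c), write $p_0f=q_\nu+r$ with $\nu\ge0$ and $r$ rational. The sets $\sigma(f)$ and $\operatorname{supp}\nu$ differ by finitely many points. Let $s$ be a product of functions $s_\lambda$ such that $p=s^2p_0$ and $s^2r$ lie in $\mathcal R$. Integrating along a contour close to $\sigma(f)$ and using (2.2), we obtain the assertion with $d\mu=1_{\sigma(f)}\,s^2(1+t^2)|t-\zeta_0|^{-2}d\nu$. ∎

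### 2.4 Test algebras

A *test algebra* is a union $\mathcal A=\bigcup_{j\ge1}H_j$ of Hilbert spaces of one of the following two types.

- **Type I.** $\mathcal A=\mathcal O(\Sigma)$. Here $H_j$ consists of the square integrable holomorphic functions on $U_j=\{\operatorname{dist}(\cdot,\Sigma)<\epsilon/j\}$. Distance and area are spherical, and $\epsilon>0$ is small.
- **Type II.** $\Sigma=\hat{\mathbb R}$, $\zeta_0=\mathrm i$ and $u(t)=(t-\mathrm i)/(t+\mathrm i)$. Let $\omega$ be concave on $[0,\infty)$ with $t/\log(e+t)\le\omega(t)=o(t)$. Here $H_j$ consists of the series $g=\sum_{n\in\mathbb Z}g_nu^n$ with $\|g\|_j^2=\sum|g_n|^2e^{2\omega(|n|)/j}<\infty$.

In both cases the inclusions $H_j\subset H_{j+1}$ are contractive and compact, and $\#$ is isometric on $H_j$. We have $\mathcal R\subset\mathcal A$, and every element of $\mathcal A$ is a limit, in some $H_j$, of elements of $\mathcal R$. Moreover,

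$$
\|kg\|_j\le C_i\|k\|_i\|g\|_j\qquad(i<j). \tag{2.4}
$$

In type I this holds because $k$ is bounded on $U_{i+1}$. In type II it holds because $\omega$ is increasing and subadditive, and $\sum|k_n|e^{\omega(|n|)/(i+1)}\le C_i\|k\|_i$.

Let $F$ be the space of functionals on $\mathcal A$ that are bounded on each $H_j$, with the increasing sequence of dual norms $\|m\|_j$. Let $F_h$ be the real subspace of Hermitian functionals. Because the inclusions are compact, $F$ is a separable Fréchet–Montel space with dual $\mathcal A$. In particular, pointwise bounded sequences in $F$ are relatively compact, and pointwise convergent sequences converge in $F$. Multiplication by a fixed element of $\mathcal A$ is continuous on $F$.

We call $\varphi\in\mathcal A$ *regular* if it has only finitely many zeros on $\Sigma$, each of finite order.

**Lemma 2.4.** *Let $\mathcal A$ be a test algebra.*

*(a) For symmetric $p\in\mathcal R\setminus\{0\}$ there is a finite rank projection $\Pi$ on $\mathcal A$ with kernel $p\mathcal A$ which commutes with $\#$ and is bounded on each $H_j$. Thus $g=\Pi g+p\,Dg$ with a unique $Dg\in\mathcal A$.*

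*(b) Every regular symmetric $\varphi$ equals $p\chi^2$, where $p\in\mathcal R\setminus\{0\}$ and $\chi\in\mathcal A$ are symmetric and $\chi$ is invertible.*

*(c) If $\varphi$ is regular and $\psi\in\mathcal A$, then $\varphi+\epsilon\psi$ is regular for all but finitely many $\epsilon$.*

*(d) In type II, every non-zero element is regular.*

*Proof.* In type II, the lower bound on $\omega$ shows that the $n$-th derivative of $g\in\mathcal A$ with respect to $\arg u$ is bounded by $C^{n+1}(n\log(n+2))^n$. By the Denjoy–Carleman theorem [15], a non-zero $g$ has no zero of infinite order. This gives (d), and (c) in type II. In type I, (c) holds because $U_j$ has finitely many components, and on each of them $\varphi+\epsilon\psi$ vanishes identically for at most one $\epsilon$.

Next, zeros on $\Sigma$ can be divided out within $\mathcal A$, and $\mathcal A$ is closed under composition with functions holomorphic near the range. This is clear in type I. In type II, if $g\in H_j$ vanishes where $u=u_0$, the $n$-th coefficient of $g/(u-u_0)$ is bounded by

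$$
\sum_{|n'|\ge|n|}|g_{n'}|=O\big(e^{-\omega(|n|)/2j}\big).
$$

Composition is covered by the holomorphic calculus in the Banach algebras $\ell^1(\mathbb Z,e^{\omega/j})$. Their union is $\mathcal A$, and their maximal ideal space is the circle because $\omega(t)=o(t)$.

Now (a) follows by Hermite interpolation at the zeros of $p$.

For (b), choose a symmetric $p_1\in\mathcal R$ with the same zeros on $\Sigma$ as $\varphi$. There is no parity obstruction: if $\hat{\mathbb R}\subset\Sigma$, the number of zeros is even, and otherwise we may add a real zero outside $\Sigma$. Then $\psi=\varphi/p_1\in\mathcal A$ has no zeros on $\Sigma$. Choose a symmetric $p_2\in\mathcal R$ with $|\psi/p_2-1|<1$ on $\Sigma$, and set $p=p_1p_2$ and $\chi=\sqrt{\psi/p_2}$. ∎

## 3 Spectra and uniqueness of minimal realizations

Let $\mathcal A$ be a test algebra and $\ell\in F_h$. A *cyclic representation* $(\mathcal K,\pi,v)$ of $\ell$ consists of a unital homomorphism $\pi$ from $\mathcal A$ into the bounded operators on a Krein space $\mathcal K$, bounded on each $H_j$, and a vector $v$ such that

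$$
\pi(g^\#)=\pi(g)^+,\qquad \ell(g)=[\pi(g)v,v],\qquad \overline{\pi(\mathcal A)v}=\mathcal K.
$$

In type I, the operators $\pi(1/(t-\zeta))$ satisfy the resolvent identity. Hence $\pi(g)=g(A)$ for a self-adjoint relation $A$ with $\sigma(A)\subset\Sigma$.

We first construct representations in which prescribed vectors stay bounded.

**Proposition 3.1.** *Let $\ell\in F_h$, let $b_0=1$, and let $b_1,b_2,\ldots\in\mathcal A$ satisfy*

$$
\|b_{n'}^\#b_n\ell\|_n\le2^{-n}\qquad(n\ge1,\ 0\le n'\le n). \tag{3.1}
$$

*Then $\ell$ has a cyclic representation with $\sup_n\|\pi(b_n)v\|<\infty$. In particular, every $\ell\in F_h$ has a cyclic representation.*

*Proof.* Put $m_{nn'}=b_{n'}^\#b_n\ell$. Since $\|m_{nn'}\|_j=\|m_{n'n}\|_j$, the numbers

$$
B_j=C_j\sum_{n,n'}\|m_{nn'}\|_{j+1}
$$

are finite by (3.1). Let $c_j=2^j(1+B_j)$ and define

$$
\|g\|_{\mathcal H}^2=\inf\Big\{\sum_jc_j^2\|g_j\|_j^2:\ g=\sum_jg_j\text{ is a finite sum},\ g_j\in H_j\Big\}.
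$$

This seminorm on $\mathcal A$ is a quotient of an inner product norm. Its separated completion $\mathcal H$ is therefore a Hilbert space.

Let $k\in H_i$. In a decomposition of $g$, collect the terms with $j\le i+1$ into one element of $H_{i+1}$ and apply (2.4). This gives

$$
\|kg\|_{\mathcal H}\le C_ic_{i+1}\|k\|_i\|g\|_{\mathcal H}. \tag{3.2}
$$

For $g\in H_i$, $h\in H_j$ and $m\in F$, (2.4) gives $|m(h^\#g)|\le C_J\|m\|_{J+1}\|g\|_i\|h\|_j$, where $J=\max(i,j)$. Hence the form $m(h^\#g)$ has norm at most $\sum_{i,j}C_J\|m\|_{J+1}/(c_ic_j)$ on $\mathcal H$. Since $B_J\le2^{-i-j}c_ic_j$, the norms of the forms belonging to all the $m_{nn'}$ add up to at most $1$. Consequently

$$
[(g_n),(h_n)]=\ell\Big(\big(\textstyle\sum_n h_nb_n\big)^\#\sum_n g_nb_n\Big),
$$

defined for finite sequences in $\mathcal A$, extends to a bounded Hermitian form on $\mathcal E=\bigoplus_{n\ge0}\mathcal H$. Let $G$ be its Gram operator.

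By (3.2) and Lemma 2.1, componentwise multiplication induces a representation $\pi$ on $\mathcal K_G$. Let $v$ be the class of $(1,0,0,\ldots)$. A finite sequence $(g_n)$ differs from $(\sum g_nb_n,0,0,\ldots)$ by an element of $\ker G$. Thus $v$ is cyclic. Moreover, $\pi(b_n)v$ is the class of the sequence with a single entry $1$ in position $n$, so its norm is at most $\|1\|_{\mathcal H}$. For the last assertion take $b_n=0$ for $n\ge1$. ∎

Suitable sequences $(b_n)$ come from the following object.

**Definition 3.2.** The *asymptotic cone* of $\ell\in F_h$ is

$$
\mathcal C(\ell)=\{m\in F_h:\ y_n\ell\to0\text{ and }y_n^\#y_n\ell\to m\text{ for some sequence }(y_n)\text{ in }\mathcal A\}.
$$

We say that such a sequence *generates* $m$.

**Theorem 3.3.** *Let $\mathcal A$ be a test algebra, $f\in\mathcal M_{sym}$ and $\sigma(f)\subset\Sigma$. In type II, assume that $\ell_f$ extends to an element of $F$. If some regular symmetric $\varphi\in\mathcal A$ satisfies $m(\varphi)\ge0$ for all $m\in\mathcal C(\ell_f)$, then $f$ is definitizable.*

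For $\lambda\in\Sigma$ put $\Delta_\lambda(g)=\frac12\big(g(\lambda)+g(\bar\lambda)\big)$.

**Proposition 3.4.** *Let $\mathcal A=\mathcal O(\Sigma)$, $f\in\mathcal M_{sym}$ and $\sigma(f)\subset\Sigma$.*

*(a) If the component of $\lambda$ in $\Sigma$ meets $\sigma_{nd}(f)$, then $\pm\Delta_\lambda\in\mathcal C(\ell_f)$.*

*(b) If $\Sigma=\sigma(f)$ and (1.2) fails, then $\pm\Delta_\lambda\in\mathcal C(\ell_f)$ for some $\lambda\in\Sigma$.*

We postpone both proofs to Section 4 and first derive Theorems 1.2 and 1.1.

*Proof of Theorem 1.2.* We proceed in three steps.

*1. Every model of a definitizable $f$ has spectrum $\sigma(f)$.* Let $\Sigma=\sigma(A)$, take $p$ and $\mu$ from Lemma 2.3(c), and put $S=\operatorname{supp}\mu$. For $k\in\mathcal R$ and $x=g(A)v$,

$$
|[(pk)(A)x,x]|=\Big|\int k|g|^2\,d\mu\Big|\le\sup_S|k|\cdot[p(A)x,x].
$$

Minimality, polarization and the spectral mapping theorem give

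$$
|p(\lambda)k(\lambda)|\le\|(pk)(A)\|\le2\|p(A)\|\sup_S|k|\qquad(\lambda\in\Sigma).
$$

Suppose $\lambda\notin S$. Since $S\subset\hat{\mathbb R}$, Runge's theorem provides functions $k$, with poles only at $\zeta_0$ and $\overline{\zeta_0}$, which tend to $0$ uniformly on $S$ and to $1$ at $\lambda$. Hence $p(\lambda)=0$.

It follows that any $\lambda\in\Sigma\setminus\sigma(f)$ is isolated in $\Sigma$. For such a point $1_{\{\lambda\}}\ell_f=0$, so its Riesz projection vanishes by (2.3) and minimality. This is impossible, and therefore $\Sigma=\sigma(f)$.

*2. The conditions are necessary.* Let $(\mathcal K,A,v)$ be a model of $f$, and consider a component of $\Sigma=\sigma(A)$ that misses $\sigma_{nd}(f)$. By compactness it lies in a relatively open and closed set $\Sigma_1\subset\Sigma$ that misses $\sigma_{nd}(f)$. We may take $\Sigma_1$ symmetric. The Riesz projection $E=1_{\Sigma_1}(A)$ is self-adjoint. Restricting $A$ to $E\mathcal K$, with the vector $Ev$, gives a model with spectrum $\Sigma_1$ of the part $f_1$ of $f$ on $\Sigma_1$. This part is definitizable by Lemma 2.2. Step 1 yields $\Sigma_1=\sigma(f_1)\subset\sigma(f)$.

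*3. The conditions are sufficient.* Let $\ell=\ell_f$, and let $\Sigma'$ be the union of the components of $\Sigma$ that meet $\sigma_{nd}(f)$. If $\Sigma'=\emptyset$, put $b_n=0$ for $n\ge1$. Otherwise let $(\lambda_n)$ run through a countable dense subset of $\Sigma'$, taking each value infinitely often.

For $\lambda\in\Sigma'$, Proposition 3.4(a) provides a sequence that generates $\Delta_\lambda$. After multiplication by $s_\lambda$ it generates $s_\lambda^2\Delta_\lambda=0$. By going far enough out in these sequences, we can choose $y_1,y_2,\ldots$ recursively so that

$$
\ell(y_n^\#y_n)\ge\tfrac12\quad\text{and}\quad b_n=n\,s_{\lambda_n}y_n\ \text{ satisfies (3.1)}.
$$

Proposition 3.1 gives a relation $A$ with $\sigma(A)\subset\Sigma$ and a cyclic vector $v$ satisfying (2.3). The vectors $x_n=y_n(A)v$ obey

$$
\|x_n\|^2\ge[x_n,x_n]\ge\tfrac12,\qquad\|s_{\lambda_n}(A)x_n\|=O(1/n).
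$$

Each value $\lambda_n$ occurs infinitely often, so none of the operators $s_{\lambda_n}(A)$ is invertible. Since $\sigma(A)$ is closed and symmetric, it contains $\overline{\Sigma'}$.

Now let $\lambda\in\Sigma\setminus\overline{\Sigma'}$. Near $\lambda$ the set $\Sigma$ coincides with the nowhere dense set $\sigma(f)$. If $\lambda$ belonged to $\varrho(A)$, then (1.1) would continue $f$ holomorphically to $\lambda\in\sigma(f)$, which is absurd. Hence $\sigma(A)=\Sigma$, and $(\mathcal K,A,v)$ is a model of $f$.

Finally, suppose that $f$ is not definitizable. By Lemma 2.2 there is a point $\lambda\in\sigma_{nd}(f)$. Then both $\sigma(f)$ and its union with a small closed spherical disc about $\lambda$ are spectra of models of $f$. ∎

*Proof of Theorem 1.1.* Assume (1.2). Then $\sigma_{nd}(f)=\emptyset$, so any two models $(\mathcal K,A,v)$ and $(\mathcal K',A',v')$ have spectrum $\sigma(f)=\sigma(f_+)\cup\sigma(f_-)$. Give them the same base point, and let $E$ and $E'$ be the Riesz projections for $\sigma(f_+)$.

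The vectors $g(A)Ev$ are dense in $E\mathcal K$, and their inner products are given by $\ell_{f_+}$. By Lemma 2.3(a), $E\mathcal K$ is a Pontryagin space, and so is $E'\mathcal K'$. An isometric relation between Pontryagin spaces with dense domain and range extends to a bounded unitary operator [1, Section 1.4]. We apply this to $g(A)Ev\mapsto g(A')E'v'$. After a change of sign, the same argument works for $I-E$ and $I-E'$. The sum of the two unitary operators is an isomorphism of the models.

Now assume that (1.2) fails, and let $\Sigma=\sigma(f)$ and $\ell=\ell_f$. By Proposition 3.4(b) there are sequences $(y_n)$ and $(z_n)$ that generate $\Delta_\lambda$ and $-\Delta_\lambda$. Passing to a subsequence of $(z_n)$, we may assume $y_n^\#z_n\ell\to0$. Then both sequences $a_n^\pm=y_n\pm z_n$ generate $0$, while

$$
\ell\big((a_n^-)^\#a_n^+\big)\to2. \tag{3.3}
$$

Pass to a subsequence of the pairs $(a_n^+,a_n^-)$ such that $b_n=n\,a_n^{\varepsilon_n}$ satisfies (3.1) for every sequence of signs $\varepsilon=(\varepsilon_n)$. This imposes finitely many conditions at each step. For every $\varepsilon$, Proposition 3.1 gives a model $(\mathcal K_\varepsilon,A_\varepsilon,v_\varepsilon)$ with spectrum $\sigma(f)$ in which $a_n^{\varepsilon_n}(A_\varepsilon)v_\varepsilon\to0$.

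Suppose that $\varepsilon$ and $\varepsilon'$ differ at infinitely many indices and that the two models are isomorphic. Along these indices, both $a_n^+(A_\varepsilon)v_\varepsilon$ and $a_n^-(A_\varepsilon)v_\varepsilon$ tend to zero, which contradicts (3.3). There are continuum many sign sequences modulo finite changes, so the proof is complete. ∎

## 4 The proof of Theorem 3.3 and Proposition 3.4

### 4.1 The asymptotic cone and definitizability

**Lemma 4.1.** *For $\ell\in F_h$, the set $\mathcal C=\mathcal C(\ell)$ is a closed convex cone, and $k^\#k\,\mathcal C\subset\mathcal C$ for all $k\in\mathcal A$. If $(z_n)$ generates $m$ and $y\in\mathcal A$, then*

$$
(y+z_n)\ell\to y\ell,\qquad (y+z_n)^\#(y+z_n)\ell\to y^\#y\ell+m. \tag{4.1}
$$

*Proof.* Since $\ell$ is Hermitian, $z_n\ell\to0$ implies $z_n^\#\ell\to0$. The mixed terms $y^\#z_n\ell$ and $yz_n^\#\ell$ therefore tend to zero, which gives (4.1). The sequence $(kz_n)$ generates $k^\#km$. As $F$ is metrizable, a diagonal argument shows that $\mathcal C$ is closed. Together with (4.1), it also shows that $\mathcal C$ is closed under addition. ∎

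*Proof of Theorem 3.3.* Write $\ell=\ell_f$ and $\mathcal C=\mathcal C(\ell)$. Let $\mathcal C^*$ be the set of symmetric $\varphi\in\mathcal A$ that are non-negative on $\mathcal C$. For $\varphi\in\mathcal C^*$ put

$$
\mathcal C_\varphi=\{m\in\mathcal C:m(\varphi)=0\}.
$$

If $m\in\mathcal C$, the form $m(\varphi h^\#g)$ is positive semidefinite by Lemma 4.1. By the Cauchy–Schwarz inequality, $m\in\mathcal C_\varphi$ holds if and only if $\varphi m=0$. For regular $\varphi$, the span of $\mathcal C_\varphi$ is thus finite-dimensional by Lemma 2.4(a) and (b).

*1. There is a non-zero $p\in\mathcal R\cap\mathcal C^*$ such that $\mathcal C_p$ is a real vector space.* Choose a regular $\varphi\in\mathcal C^*$ for which $\dim\operatorname{span}\mathcal C_\varphi$ is minimal. Suppose that $m\in\mathcal C_\varphi$ and $-m\notin\mathcal C$. The Hahn–Banach theorem gives $\psi\in\mathcal C^*$ with $m(\psi)>0$. By Lemma 2.4(c), $\varphi+\epsilon\psi$ is regular for some $\epsilon>0$. We have

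$$
\mathcal C_{\varphi+\epsilon\psi}=\mathcal C_\varphi\cap\mathcal C_\psi .
$$

The span of this set annihilates $\psi$, so it does not contain $m$. This contradicts minimality. Hence $\mathcal C_\varphi=-\mathcal C_\varphi$ is a vector space.

Write $\varphi=p\chi^2$ as in Lemma 2.4(b). Since $\chi^{-2}\mathcal C\subset\mathcal C$, we get $p\in\mathcal C^*$. Since $\varphi m=0$ is equivalent to $pm=0$, we get $\mathcal C_p=\mathcal C_\varphi$.

By Lemma 2.3(b), it now suffices to show that $p\ell$ has finitely many negative squares. Assume the contrary.

*2. A sequence of negative vectors.* Let $(\mathcal K,\pi,v)$ be a cyclic representation of $p\ell$. The negative part $\mathcal K_-$ of a fundamental decomposition is infinite-dimensional. With $\Pi$ and $D$ as in Lemma 2.4(a), the space

$$
Y=\{y\in\mathcal A:\ \ell(y\,\Pi g)=0\text{ for all }g\in\mathcal A\}
$$

has finite codimension in $\mathcal A$. The closure of $\pi(Y)v$ thus has finite codimension in $\mathcal K$ and contains an infinite orthonormal sequence of $\mathcal K_-$. Approximating this sequence, we find $y_n\in Y$ such that the vectors $x_n=\pi(y_n)v$ are bounded, tend weakly to zero, and satisfy $[x_n,x_n]\to-1$. For every $g\in\mathcal A$,

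$$
(y_n\ell)(g)=\ell(y_np\,Dg)=[\pi(Dg)x_n,v]\to0 .
$$

Hence $y_n\ell\to0$ in $F$. Furthermore,

$$
y_n^\#y_n\ell=\kappa_n+m_n,\qquad\kappa_n(g)=\ell(y_n^\#y_n\Pi g),\qquad m_n(g)=[\pi(Dg)x_n,x_n].
$$

The functionals $\kappa_n$ lie in the finite-dimensional space $N=\{m\in F_h:pm=0\}$. The sequence $(m_n)$ lies in $F_h$ and is pointwise bounded, so it is relatively compact. Also $m_n(p)\to-1$.

*3. The finite-dimensional part.* Write $N=\mathcal C_p\oplus N'$, and correspondingly $\kappa_n=\kappa_n^0+\kappa_n'$. By Step 1, $-\kappa_n^0\in\mathcal C$. Applying (4.1) for each $n$, we find $\tilde y_n\in\mathcal A$ with

$$
\tilde y_n\ell\to0,\qquad\tilde y_n^\#\tilde y_n\ell-(m_n+\kappa_n')\to0.
$$

If $(\kappa_n')$ has a bounded subsequence, then a subsequence of $(\tilde y_n)$ generates some $m\in\mathcal C$ with $m(p)=-1$. This contradicts $p\in\mathcal C^*$.

Otherwise $\|\kappa_n'\|\to\infty$ for a fixed norm on $N'$. Then a subsequence of $\|\kappa_n'\|^{-1/2}\tilde y_n$ generates a unit vector of $N'$. This vector lies in $\mathcal C\cap N=\mathcal C_p$, which contradicts $\mathcal C_p\cap N'=\{0\}$. ∎

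### 4.2 Point masses in the cone

*Proof of Proposition 3.4.* Write $\ell=\ell_f$.

(a) By the Hahn–Banach theorem, it suffices to show that every symmetric $\varphi$ which is non-negative on $\mathcal C(\ell)$ vanishes at $\lambda$. Let $\Sigma_1$ be the set of points of $\Sigma$ near which $\varphi$ is not identically zero. This set is symmetric and relatively open and closed. We may assume that it is non-empty. Then $\varphi$ is regular in $\mathcal O(\Sigma_1)$.

Let $f_1$ be the part of $f$ on $\Sigma_1$. Extending generating sequences by zero, we see that the asymptotic cone of $\ell_{f_1}$ over $\mathcal O(\Sigma_1)$ is contained in $\mathcal C(\ell)$. By Theorem 3.3, $f_1$ is definitizable. Thus $\Sigma_1$ misses $\sigma_{nd}(f)$, and so it misses the component of $\lambda$.

(b) By (a) and Lemma 2.2, we may assume that $f$ is definitizable. Take $p$ and $\mu$ from Lemma 2.3(c), and let $S_\pm$ be the closure of $\{t\in\operatorname{supp}\mu:\pm p(t)>0\}$. Then $\Sigma\setminus(S_+\cup S_-)$ is finite.

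Suppose that $S_+\cap S_-=\emptyset$. Then $S_-$ is open and closed in $\Sigma$. Write $f=f_+-f_-$, where $-f_-$ is the part of $f$ on $S_-$. For $y=pk$ with $k\in\mathcal A$,

$$
\ell_{f_+}(y^\#y)=\int_{\Sigma\setminus S_-}p|k|^2d\mu\ge0,\qquad \ell_{f_-}(y^\#y)=-\int_{S_-}p|k|^2d\mu\ge0.
$$

Since $p\mathcal A$ has finite codimension, Lemma 2.3(a) yields (1.2), contrary to our assumption.

Hence there is a point $\lambda\in S_+\cap S_-$, and necessarily $p(\lambda)=0$. The sets

$$
E_n=\{t\in\operatorname{supp}\mu:\ p(t)>0,\ \operatorname{dist}(t,\lambda)<1/n\}
$$

are infinite and relatively open in $\operatorname{supp}\mu$. Thus $L^2(E_n,\mu)$ is infinite-dimensional. Choose $k_n$ in this space with $\int p|k_n|^2d\mu=1$ and $\int k_n\Pi g\,d\mu=0$ for all $g\in\mathcal A$. Then

$$
\Big|\int k_ng\,d\mu\Big|=\Big|\int k_np\,Dg\,d\mu\Big|\le\sup_\Sigma|Dg|\Big(\int_{E_n}p\,d\mu\Big)^{1/2}\to0,\qquad\int gp|k_n|^2d\mu\to g(\lambda).
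$$

By the Stone–Weierstrass theorem, $\mathcal R$ is dense in $L^2(\mu)$. We may therefore replace the $k_n$ by elements of $\mathcal R$ without changing these two limits. The sequence $(pk_n)$ then generates $\Delta_\lambda$. The same argument on the set where $p<0$ produces $-\Delta_\lambda$. ∎

## 5 A universal model operator

We turn to Theorem 1.3. Put

$$
\alpha(t)=\inf_{0<\rho<1}\Big(\log\max_{|u(\zeta)|=\rho}M(\zeta)+t\log\frac1\rho\Big),\qquad\omega(t)=\sqrt{t\,\alpha(t)}+\frac t{\log(e+t)} .
$$

Both functions are non-negative, concave and $o(t)$, and $\alpha=o(\omega)$. In this section $\mathcal A$ is the test algebra of type II with this weight.

Let $f$ satisfy the assumptions of Theorem 1.3. Integration over the circles $|u|=\rho^{\pm1}$ gives $\ell_f(u^n)=O(e^{\alpha(|n|)})$. Hence $\ell_f$ extends to an element of $F_h$.

**Lemma 5.1.** *Let $m\in F_h$ be the functional of a non-definitizable function, and let $Z\subset\mathbb R$ be finite. Then the triples $(g|_Z,\ gm,\ g^\#gm)$, $g\in\mathcal A$, are dense in $\mathbb C^Z\times F\times F_h$.*

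*Proof.* Let $s=\prod_{\lambda\in Z}s_\lambda$. We first show that the pairs $(g|_Z,gm)$ are dense in $\mathbb C^Z\times F$. If not, there is a non-zero pair $(c,\varphi)\in\mathbb C^Z\times\mathcal A$ with

$$
\sum_{\lambda\in Z}c_\lambda g(\lambda)+m(\varphi g)=0\qquad(g\in\mathcal A).
$$

Then $\varphi\ne0$ and $s\varphi^\#\varphi\,m=0$. By Lemma 2.4(b) and (d), $pm=0$ for some symmetric $p\in\mathcal R\setminus\{0\}$. This contradicts Lemma 2.3(b).

Next, Theorem 3.3, Lemma 2.4(d) and the Hahn–Banach theorem show that $\mathcal C(m)=F_h$. Let $g\in\mathcal A$ and $m'\in F_h$, and let $(y_n)$ generate $m'$. By (4.1), the triples belonging to $g+sy_n$ converge to

$$
(g|_Z,\ gm,\ g^\#gm+s^2m').
$$

Finally, $s^2F_h$ is dense in $F_h$, because multiplication by $s^2$ is injective on $\mathcal A$. ∎

*Proof of Theorem 1.3.* For $k\in\mathcal R$, $g\in\mathcal A$ and $m\in F_h$, put

$$
|k|_*=\sum_n|k_n|e^{\omega(|n|)}<\infty,\qquad\beta(m,g)=\|m\|_2+\|gm\|_2+\|g^\#gm\|_2 .
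$$

Multiplication by $k$ or $k^\#$ has norm at most $|k|_*$ on $H_1$.

*1. The building blocks.* Let $\nu$ be a real measure with finite support in $\mathbb R$, and let $g\in\mathcal R$. By (2.4), the form

$$
[(h_1,h_2),(h_1',h_2')]=\int(h_1+gh_2)\overline{(h_1'+gh_2')}\,d\nu
$$

on $H_1\oplus H_1$ has norm at most $2C_1\beta(\nu,g)$. The Krein space that Lemma 2.1 assigns to it consists of all functions on $\operatorname{supp}\nu$, with inner product $\int x\bar y\,d\nu$. We write $\mathcal K(\nu,g)$ for this space together with the norm provided by the lemma. In this norm,

$$
\|kx\|\le|k|_*\|x\|\quad(k\in\mathcal R),\qquad\max(\|1\|,\|g\|)\le c\,\beta(\nu,g)^{1/2}, \tag{5.1}
$$

where $c$ depends only on $\omega$. The second estimate holds because $1$ and $g$ are the images of $(1,0)$ and $(0,1)$.

*2. The operator.* Let $\mathcal G$ be the countable set of Laurent polynomials in $u$ with coefficients in $\mathbb Q+\mathrm i\mathbb Q$. For every finite set $Z$, the real measures with finite support in $\mathbb R\setminus Z$ are dense in $F_h$, since no non-zero element of $\mathcal A$ annihilates all of them. As $F_h$ is separable, we can choose pairs $(\nu_\tau,g_\tau)$, $\tau\in\mathbb N$, with $g_\tau\in\mathcal G$, such that

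- the supports of the $\nu_\tau$ are finite and pairwise disjoint subsets of $\mathbb R$, and
- for each $g\in\mathcal G$, the set $\{\nu_\tau:g_\tau=g\}$ is dense in $F_h$.

Let $\mathcal K$ be the $\ell^2$-sum of the Krein spaces $\mathcal K(\nu_\tau,g_\tau)$. Its elements are functions on the countable set $\Lambda=\bigcup_\tau\operatorname{supp}\nu_\tau$. Let $A$ be multiplication by the independent variable, on its maximal domain. By (5.1), $A$ is self-adjoint, $\sigma(A)\subset\hat{\mathbb R}$, and $\|k(A)\|\le|k|_*$ for $k\in\mathcal R$. Neither $\mathcal K$ nor $A$ depends on $f$.

*3. The generating vector.* Let $f$ be as in the theorem and not definitizable. For finitely supported $x\in\mathcal K$, put $\mu_x=\sum_\tau|x|^2\nu_\tau$, so that $[k(A)x,x]=\mu_x(k)$. Let $(\lambda_n)$ run through $\Lambda$, taking each value infinitely often.

We construct finitely supported $x_n\in\mathcal K$, functions $h_n\in\mathcal G$ and numbers $\epsilon_n>0$ such that

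$$
\|\ell_f-\mu_{x_n}\|_2<\epsilon_n^2,\qquad\epsilon_{n+1}=\frac{\epsilon_n}{2+2|h_n|_*}, \tag{5.2}
$$

$$
\|x_{n+1}-x_n\|\le(1+c)\epsilon_n,\qquad\|h_nx_{n+1}-1_{\{\lambda_n\}}\|\le(1+c)\epsilon_n. \tag{5.3}
$$

Start with $x_1=0$ and a large $\epsilon_1$. Suppose that $x_n$ and $\epsilon_n$ are given. Changing $x_n$ slightly at $\lambda_n$ if necessary, we obtain $x$ such that

$$
x(\lambda_n)\neq0,\qquad\|x-x_n\|<\epsilon_n,\qquad\|m\|_2<\epsilon_n^2\quad\text{for }m=\ell_f-\mu_x .
$$

By (2.2), $m$ is the functional of $f-q_{\mu_x}$. This function is not definitizable, because $q_{\mu_x}$ is rational. Apply Lemma 5.1 with $Z=\operatorname{supp}x$, and approximate the resulting function by elements of $\mathcal G$ in a suitable $H_j$. This gives $h_n\in\mathcal G$ with

$$
\|h_nx-1_{\{\lambda_n\}}\|<\epsilon_n,\qquad\beta(m,h_n)<\epsilon_n^2 .
$$

Define $\epsilon_{n+1}$ by (5.2). By density there is an index $\tau$ with $g_\tau=h_n$ such that $\operatorname{supp}\nu_\tau$ misses $\operatorname{supp}x$ and

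$$
\|m-\nu_\tau\|_2<\epsilon_{n+1}^2,\qquad\beta(\nu_\tau,h_n)<\epsilon_n^2 .
$$

Put $x_{n+1}=x+1_{\operatorname{supp}\nu_\tau}$. Then $\mu_{x_{n+1}}=\mu_x+\nu_\tau$, so the inequality in (5.2) holds for $n+1$. Both inequalities in (5.3) follow from (5.1). This completes the recursion.

The sequence $(x_n)$ converges to some $v\in\mathcal K$, and $\|v-x_{n+1}\|\le2(1+c)\epsilon_{n+1}$. By (5.2), $[k(A)v,v]=\ell_f(k)$ for all $k\in\mathcal R$. Hence $(\mathcal K,A,v)$ is a realization of $f$. Moreover,

$$
\|h_n(A)v-1_{\{\lambda_n\}}\|\le(1+c)\big(\epsilon_n+2|h_n|_*\epsilon_{n+1}\big)\le2(1+c)\epsilon_n\to0.
$$

Thus every $1_{\{\lambda\}}$, $\lambda\in\Lambda$, lies in the closure of $\{k(A)v:k\in\mathcal R\}$. These vectors span a dense subspace, so the realization is minimal.

*4. The remaining assertions.* Let $f_0$ be the symmetric function that equals $e^{\mathrm i\zeta}$ on $\mathbb C^+$. It is bounded, and $\sigma(f_0)=\hat{\mathbb R}$. It is not definitizable, because $\operatorname{Im}f_0(t+\mathrm i0)=\sin t$ changes sign infinitely often. By Step 3, $A$ realizes $f_0$, and so $\sigma(A)=\hat{\mathbb R}$.

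Suppose that a definitizable function had a model $(\mathcal K,A,v)$. By Lemma 2.3(c) and minimality, there would be a symmetric $p\in\mathcal R\setminus\{0\}$ with $[p(A)x,x]\ge0$ for all $x\in\mathcal K$. Then $p\ell_{f_0}$ would have no negative squares, which contradicts Lemma 2.3(b). ∎

## 6 Examples

### 6.1 A single change of sign

For $0\le a<1$ let

$$
f_a(\zeta)=\int_{a\le|t|\le1}\frac{\operatorname{sgn}t}{t-\zeta}\,dt .
$$

Since $\zeta f_a(\zeta)$ is a Herglotz–Nevanlinna function, all models of $f_a$ have spectrum $[-1,-a]\cup[a,1]$.

For $a>0$, condition (1.2) holds. The model is then unique, although its positive and negative indices are both infinite. For $a=0$ the singular set is connected, and neither the function nor its negative is a generalized Nevanlinna function. In this case there are continuum many non-isomorphic models.

### 6.2 A real complex function

The function $f(\zeta)=1/\sin\zeta$ is of bounded type and has real boundary values. Its residues alternate in sign, so

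$$
\sigma(f)=\pi\mathbb Z\cup\{\infty\},\qquad\sigma_{nd}(f)=\{\infty\}.
$$

By Theorem 1.2, each of the sets

$$
\sigma(f),\qquad\sigma(f)\cup\mathrm i\mathbb R,\qquad\{0\}\cup\{\zeta\in\hat{\mathbb C}:|\zeta|\ge1\}
$$

is the spectrum of a model of $f$. The set $\sigma(f)\cup[1,2]$ is not.

### 6.3 Functions of bounded type

A holomorphic function of bounded type on $\mathbb C^+$ satisfies $\log|f|\le C_f/(1-|u|)$. Take $M=\exp\big((1-|u|)^{-3}\big)$ in Theorem 1.3. The resulting operator $A$ is a model for every non-definitizable symmetric function of bounded type without non-real poles.

The same operator is a model for $\sin(\zeta^2)$, which is not of bounded type. Hence bounded type cannot be read off from the relation in an arbitrary model. The characterization of bounded type in [8] therefore depends essentially on the partial fundamental reducibility of the particular model constructed there.
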